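\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\head}[1]{\bigskip\noindent{\it #1.}}
\newcommand{\stat}[1]{\bigskip\noindent{\bf #1.}}

\begin{document}
\title{Formal Neighbourhoods in Homogeneous Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

All varieties are defined over $\C$. Let $Z$ be a projective variety with a transitive
action of a connected algebraic group, and let $X\subseteq Z$ be an arbitrary Zariski
closed subset. We determine by topological data, in each single degree, whether an ample
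line bundle has cohomology on the formal completion $\widehat X$ of $Z$ along $X$. For an
abelian variety $Z$ we also compute the dimensions of these groups.

\head{Notations}
$\cD$-modules are algebraic quasi-coherent left modules, and complexes are bounded. A
complex is holonomic if its cohomology modules are, and its characteristic variety $Ch$ is
the union of theirs. The symbols $\cH^i$ and $D^{\leq 0}$ refer to the standard
$t$-structure, and $\pH^i$ to the perverse one. Constructible complexes are taken in the
classical topology. On holonomic complexes the de Rham functor $DR$ is $t$-exact and
conservative, and it commutes with proper direct images $f_+$. See \cite{HTT} for these
facts. Dimensions of vector spaces are counted in $\{0,1,2,\dots,\infty\}$.

\head{Homogeneous varieties}
By the theorem of Borel and Remmert, $Z=A\times G/P$, where $A=\C^g/\Gamma$ is an abelian
variety, $G$ is semisimple and $P$ is parabolic. Let $Y$ be the full flag variety of $G$,
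let $n=\dim Y$, and let $\Omega\subseteq Y\times Y$ be the open $G$-orbit. For $y\in Y$
the cell $C_y=\{y' : (y,y')\in\Omega\}$ is an affine $n$-space. Let
$$ \widetilde X_y\ \subseteq\ \C^g\times C_y\ \cong\ \C^{g+n} $$
be the inverse image of $X$ under $\C^g\times C_y\to A\times Y\to Z$. Its homology groups
are modules over the group ring $R=\C[\Gamma]$.

These modules are the stalks of a constructible complex on $Y$. Let $\cR$ be the local
system of free $R$-modules of rank one on $A$ given by the regular representation. Let
$\iota:X'\hookrightarrow A\times Y$ be the inverse image of $X$, and $\mathbb D_{X'}$ its
topological dualizing complex. Let $p_1,p_2:A\times\Omega\to A\times Y$ and
$q:A\times Y\to Y$ be the projections.

\stat{Definition} {\it The homology complex of $X$ is the constructible complex of
$R$-modules}
$$ \cK_X\ =\ R(qp_1)_!\ p_2^{-1}\bigl(\iota_*\mathbb D_{X'}\otimes\cR\bigr)\ . $$

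\noindent
By base change, $\cH^{-j}(\cK_X)_y=H_j(\widetilde X_y,\C)$.

\stat{Theorem} {\it Let $\cL$ be an ample line bundle on $Z$, and let $j$ be an integer.

\medskip\noindent
1) $H^j(\widehat X,\cL)=0$ if and only if $\pH^{n-j}(\cK_X)=0$. In particular the vanishing
does not depend on $\cL$.

\medskip\noindent
2) If $Z=A$ is an abelian variety and $\widetilde X\subseteq\C^g$ is the inverse image of
$X$, then}
$$ \dim H^j(\widehat X,\cL)\ =\ h^0(A,\cL)\cdot\dim H_j(\widetilde X,\C)\ . $$

\bigskip
Formal duality \cite[III.3]{Ha} says that $H^j(\widehat X,\cL)$ is the dual of the local
cohomology group $H_X^{\dim Z-j}(Z,\omega_Z\otimes\cL^{-1})$. The problem of deciding the
vanishing of such groups goes back to Grothendieck and Hartshorne. Ogus \cite{Og} gave
topological criteria in the local case and for projective space. For abelian varieties,
Hironaka and Matsumura \cite{HM} studied the formal rational functions along $X$, and
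Speiser \cite{Sp} the highest cohomology groups of the complement. Faltings \cite{Fa}
treated the formal geometry of subvarieties of small codimension in homogeneous spaces. The
theorem makes no assumption on the degree, the codimension or the singularities. For $A=0$
it is a consequence of the work of Beilinson and Bernstein recalled below. The difficulty
lies in the abelian factor, and most of the proof concerns $\cD$-modules on $A$ that depend
on parameters.

\head{Twists by characters}
Let $S$ be a smooth variety, and write $q:A\times S\to S$ for the projection. Let
$A^\natural$ be the moduli space of line bundles with flat connection on $A$. Monodromy
identifies it analytically with $\mathrm{Spec}\,R$. For $\chi=(P_\chi,\nabla)\in A^\natural$
and a complex $M$ of $\cD_{A\times S}$-modules put $M_\chi=M\otimes(P_\chi,\nabla)$. Recall
that $q_+M=Rq_*DR_A(M)$, where the relative de Rham complex sits in the degrees
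$-g,\dots,0$.

A linear subvariety of $A^\natural$ is a translate of $f^*(B^\natural)$, for a quotient
$f:A\to B$ with connected fibers. We use two theorems of Schnell \cite{Sc}; see also
\cite{KW} for generic vanishing. Let $K$ be a constructible complex on $A$.

\medskip
(S1) The sets $V^k=\{\chi : H^k(A,K\otimes\chi)\neq0\}$ are finite unions of linear
subvarieties.

(S2) $K\in{}^pD^{\leq0}$ if and only if $\mathrm{codim}\,V^k\geq 2k$ for all $k$.

\stat{Lemma 1} {\it Let $M$ be a holonomic complex on $A\times S$.

a) If $q_+M_\chi\in D^{\leq0}$ for all $\chi$, then $M\in D^{\leq0}$.

b) If $M\in D^{\leq0}$, then $q_+M_\chi\in D^{\leq0}$ for all $\chi$ outside a finite union
of proper linear subvarieties.}

\head{Proof}
Choose a stratification adapted to $DR(M)$. By generic topological triviality \cite{Ve},
$S$ is a finite disjoint union of smooth connected strata $S_\nu$, over which the stratified
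space $A\times S$ is topologically locally trivial. The local trivializations are isotopies
of $A$, so they preserve each character of $\Gamma$. Pick $s_\nu\in S_\nu$ and put
$K_\nu=DR(M)|_{A\times s_\nu}[-\dim S_\nu]$. By the support conditions defining the perverse
$t$-structure, $M\in D^{\leq0}$ means that all $K_\nu$ lie in ${}^pD^{\leq0}$. Likewise
$q_+M_\chi\in D^{\leq0}$ means that $H^k(A,K_\nu\otimes\chi)=0$ for all $k>0$ and all $\nu$.
Now apply (S1) and (S2) to the finitely many $K_\nu$. $\quad\square$

\head{Convolution with coherent sheaves}
Let $a:A\times S\times A\to A\times S$ be the map $(x,s,u)\mapsto(x+u,s)$. For a complex $M$
of $\cD_{A\times S}$-modules and a coherent $\cO_A$-module $F$ put
$$ M*F\ =\ Ra_*(M\boxtimes F)\ . $$
This is a complex of $\cD_{A\times S}$-modules. Functions act through $a$. The invariant
vector fields of $A$ and the vector fields of $S$ act on the factor $M$. In general $M*F$ is
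not holonomic, even if $M$ is. The construction is triangulated in both arguments, and it
raises degrees by at most $g$. We have $(M*F_1)*F_2=M*(F_1*F_2)$, where $F_1*F_2$ is the
derived direct image of $F_1\boxtimes F_2$ under addition. Flat line bundles on $A$ are
multiplicative, so $(M*F)_\chi=M_\chi*(F\otimes P_\chi)$. The K\"unneth formula then gives
\begin{equation}\label{kue}
 q_+\bigl((M*F)_\chi\bigr)\ \cong\ q_+(M_\chi)\otimes_\C R\Gamma(A,F\otimes P_\chi)\ .
\end{equation}

We write points of $T^*(A\times S)$ as $c=(x,\eta;s,\zeta)$, where $\eta$ is an invariant
one-form on $A$ and $\zeta\in T_s^*S$. The group $A$ acts by translating $x$.

\stat{Lemma 2} {\it Let $N$ be a coherent $\cD_{A\times S}$-module, and let $F$ be supported
on an abelian subvariety $B\subseteq A$. Then $\cH^i(N*F)$ is a coherent $\cD$-module. For
every point $c$ of its characteristic variety, $(c+B)\cap Ch(N)$ is nonempty of dimension at
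least $i$.}

\head{Proof}
Choose a good filtration $N_k$ and put $T_k=R^ia_*(N_k\boxtimes F)$. These are coherent
$\cO$-modules with direct limit $T=\cH^i(N*F)$, and their images filter $T$. The associated
graded module is a quotient of $\bigoplus_k\mathrm{coker}(T_{k-1}\to T_k)$. By the long
exact sequences the latter embeds into $R^ia_*(gr N\boxtimes F)$. Both maps are linear over
$gr\,\cD$. As a sheaf on $T^*(A\times S)$, the last module is the $i$-th direct image of
$grN\boxtimes F$ under the action map $T^*(A\times S)\times A\to T^*(A\times S)$. This map is
proper, so the direct image is coherent. By the theorem on formal functions it vanishes near
$c$ if the fiber over $c$ meets the support in a set that is empty or of dimension less than
$i$. $\quad\square$

\bigskip
For an invariant one-form $\eta$, let $A_\eta$ be the largest abelian subvariety of $A$ on
which $\eta$ vanishes.

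\stat{Lemma 3} {\it Let $\Sigma\subseteq T^*(A\times S)$ be closed, conic and Lagrangian.

a) For fixed $(\eta;s,\zeta)$, the set $\{x : (x,\eta;s,\zeta)\in\Sigma\}$ lies in finitely
many cosets of $A_\eta$.

b) The closed cone $\Sigma_S=\{(s,\zeta) : (x,0;s,\zeta)\in\Sigma\mbox{ for some }x\}$ is
isotropic in $T^*S$.}

\head{Proof}
The Liouville form vanishes on the smooth locus of every subvariety of $\Sigma$. On an
irreducible component $W$ of the set in a) it restricts to $\eta$. Hence $\eta$ vanishes on
$W$, and therefore on the abelian subvariety generated by $W-W$. This proves a). On
$\Sigma\cap\{\eta=0\}$ the Liouville form is pulled back from $T^*S$. This proves b).
$\quad\square$

\head{A vanishing theorem}
We now show that the cohomology of $M*F$ in excess degrees is locally constant along $A$, so
that characters detect it. For perverse sheaves, the study of convolution products up to
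such translation-invariant terms is due to Weissauer \cite{We}. Here one factor is a
coherent sheaf, and we first have to prove that the excess is holonomic.

\stat{Proposition 1} {\it Let $M$ be a holonomic complex on $A\times S$ with
$q_+M_\chi\in D^{\leq0}$ for all $\chi$. Then $M*F\in D^{\leq0}$ for every coherent sheaf
$F$ on $A$. If $F$ is locally free, then also $Rq_*(M\otimes F)\in D^{\leq0}$.}

\head{Proof}
The complex $Rq_*(M\otimes F)$ is the derived restriction of $M*(-1)^*F$ to $\{0\}\times S$.
So it suffices to prove the first assertion. We use induction on $g$, for all $S$ at once.
The case $g=0$ is trivial. Put $\Sigma=Ch(M)$. Fix $\eta\neq0$ and put $K=A_\eta\neq A$.
Choose an abelian subvariety $B$ such that addition $\varphi:K\times B\to A$ is an isogeny.

\medskip\noindent
1) {\it $M*F'\in D^{\leq0}$ for every coherent sheaf $F'$ on $K$.} Regard $\varphi^*M$ as a
complex on $K\times(B\times S)$, with parameter variety $B\times S$. For
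$\chi'\in K^\natural$ let $N$ be the direct image of $(\varphi^*M)_{\chi'}$ on $B\times S$.
For $\chi''\in B^\natural$ the direct image of $N_{\chi''}$ on $S$ is
$q_+(M\otimes\varphi_*(\chi'\boxtimes\chi''))$. This is a finite sum of complexes
$q_+M_\chi$, so it lies in $D^{\leq0}$. Lemma 1a) for $B$ gives $N\in D^{\leq0}$. Hence the
induction hypothesis applies, and $\varphi^*(M*F')=(\varphi^*M)*F'$ lies in $D^{\leq0}$.
Since $\varphi$ is faithfully flat, the claim follows.

\medskip\noindent
2) {\it For $i>0$ and every $F$, the variety $Ch\,\cH^i(M*F)$ contains no point
$c=(x,\eta;s,\zeta)$.} First let $F=\varphi_*(F'\boxtimes F'')=F'*F''$, with $F'$ on $K$ and
$F''$ on $B$. By 1) the cohomology modules $N$ of $M*F'$ sit in degrees $\leq0$. By Lemma 2
they are coherent, with $Ch(N)\subseteq\Sigma+K$. By Lemma 3a) the set $(c+B)\cap(\Sigma+K)$
is finite. A second application of Lemma 2 shows $c\notin Ch\,\cH^i(N*F'')$ for $i>0$. This
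proves the claim for such $F$.

An arbitrary $F$ is a quotient of $\varphi_*\varphi^*F$, and $\varphi^*F$ is a quotient of an
exterior product $F'\boxtimes F''$. So there is an exact sequence
$0\to F_1\to F_0\to F\to0$ with $F_0$ of the type just treated. It gives an exact sequence
$$ \cH^i(M*F_0)\to\cH^i(M*F)\to\cH^{i+1}(M*F_1)\ . $$
The degrees of $M*F$ are bounded independently of $F$. So the claim follows by descending
induction on $i$.

\medskip\noindent
3) Suppose that the highest nonzero cohomology module $T=\cH^i(M*F)$ has degree $i>0$. By
Lemma 2, $Ch(T)\subseteq\Sigma+A$. Since 2) holds for every $\eta\neq0$, we obtain
$$ Ch(T)\ \subseteq\ A\times\{0\}\times\Sigma_S\ . $$
By Lemma 3b) the right side is isotropic. Thus $T$ is holonomic, and every component of
$Ch(T)$ is the conormal variety of a product $A\times S'$.

Let $Q$ be a simple quotient of the perverse sheaf $DR(T)$. Its characteristic variety has
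the same form. So $Q$ is the intersection complex of an irreducible local system on
$A\times S'_0$, for a smooth locally closed $S'_0\subseteq S$. By Schur's lemma $\Gamma$ acts
on this local system by a character. Hence $Q\otimes\chi=\C_A[g]\boxtimes Q'$ for some $\chi$
and some nonzero perverse sheaf $Q'$ on $S$. The functor $\pH^gRq_*$ is right exact on
perverse sheaves, and it sends $Q\otimes\chi$ to $Q'$. Therefore
$$ \cH^{i+g}q_+\bigl((M*F)_\chi\bigr)\ =\ \cH^gq_+(T_\chi)\ \neq\ 0\ . $$
But the right side of (\ref{kue}) lies in $D^{\leq g}$. This contradicts $i>0$.
$\quad\square$

\head{Fourier transforms}
Proposition 1 only controls the highest degree. To separate the degrees we use the Fourier
transform of Laumon \cite{La} and Rothstein \cite{Ro}. Let $\cP$ be the universal line bundle
with relative connection on $A\times A^\natural$. Let $FM(M)$ be the derived direct image of
$DR_A(M\otimes\cP)$ on $A^\natural\times S$. It is a complex of
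$\cO_{A^\natural}\boxtimes\cD_S$-modules. The following properties come from identities
between kernels on $A$ and $A^\natural$, so the factor $\cD_S$ does not affect them.

\medskip
(F1) $FM$ is an equivalence of derived categories, and it preserves coherence.

(F2) Let $i:B^\natural\to A^\natural$ be the linear subvariety $\chi\cdot f^*(B^\natural)$.
Then $Li^*FM(M)=FM(f_+M_\chi)$, and $i_*FM(N)$ is a shift of $FM((f^*N)_{\chi^{-1}})$. In
particular the derived fiber of $FM(M)$ at $\chi$ is $q_+M_\chi$.

(F3) For the affine morphism $\pi:A^\natural\to Pic^0(A)$, the complex $\pi_*FM(M)$ is the
Mukai transform $\Phi(M)$ of the underlying complex of $\cO$-modules.

\medskip\noindent
To see (F3), filter $\pi_*\cO_{A^\natural}$ by the degree along the fibers. The de Rham
complex then becomes the Koszul complex of the fiber coordinates, which has cohomology only
in its last degree $0$.

By (F3), $M\in D^{\geq m}$ implies $FM(M)\in D^{\geq m}$. Let $L$ be ample on $A$. Then
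$E=\Phi((-1)^*L^{-1})[g]$ is a vector bundle of rank $h^0(A,L)$, whose Mukai transform is
$L^{-1}$ \cite{Mu}. With $p:A^\natural\times S\to S$ the projection, (F3) and the projection
formula give
\begin{equation}\label{par}
 Rq_*(M\otimes L^{-1})\ \cong\ Rp_*\bigl(FM(M)\otimes\pi^*E\bigr)\ .
\end{equation}

We also need Nakayama's lemma in the following form. Let $\cF$ be a coherent
$\cO_{A^\natural}\boxtimes\cD_S$-module with $\cF/\m_\chi\cF=0$ for all $\chi$ in an open
subset of $A^\natural$. Then $\cF$ vanishes over this subset. Indeed, over affine open sets a
nonzero finitely generated module has a simple quotient. This quotient has countable
dimension over $\C$, so by Dixmier's version of Schur's lemma the functions on $A^\natural$
act on it by scalars.

\head{Admissible modules}
Call a complex on $A^\natural\times S$ admissible if it is the transform of a holonomic
complex. By (F1) admissible complexes are stable under cones. By (F2) they are stable under
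$Li^*$ and $i_*$ for linear subvarieties. When $S$ is a point the next statement is due to
Schnell \cite{Sc}. We give the proof with parameters.

\stat{Proposition 2} {\it The cohomology modules of an admissible complex are admissible.}

\head{Proof}
We use induction on $g$, the case $g=0$ being trivial. Let $\cG\in D^{\leq0}$ be admissible,
and put $\cF=\cH^0(\cG)$. Let $I$ be the ideal of a proper linear subvariety. By induction
$\cF/I\cF=i_*\cH^0(Li^*\cG)$ is admissible. Hence the fiber of $\cG\to\cF/I\cF$ is
admissible. It lies in $D^{\leq0}$, and its $\cH^0$ is $I\cF$, so the step can be repeated.
If $\cF$ is supported over a finite union of proper linear subvarieties, then a product of
such ideals annihilates it. In that case $\cF$ has a finite filtration with admissible
quotients. Thus $\cF$ and $\tau_{<0}\cG$ are admissible.

Now let $M$ be holonomic, let $m\in\Z$, and put $M'=\tau_{<m}M$. Since
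$FM(\tau_{\geq m}M)\in D^{\geq m}$, we have $\tau_{<m}FM(M)=\tau_{<m}FM(M')$. By Lemma 1b),
(F2) and Nakayama's lemma, the cohomology of $FM(M')$ in degrees $\geq m$ is supported over a
finite union of proper linear subvarieties. We remove these modules one at a time from the
top, as above. This shows that $\tau_{<m}FM(M)$ is admissible for every $m$. Taking cones
finishes the proof. $\quad\square$

\head{Coherent and topological cohomology}
For a holonomic complex $M$ on $A\times S$ put $\cK(M)=Rq_*(DR(M)\otimes\cR)$. This is a
constructible complex of $R$-modules on $S$.

\stat{Proposition 3} {\it Let $L$ be ample on $A$. For every $i$,
$$ R^iq_*(M\otimes L^{-1})=0\quad\Longleftrightarrow\quad\pH^i(\cK(M))=0\ . $$
If $S$ is a point, then $\dim H^i(A,M\otimes L^{-1})=h^0(A,L)\cdot\dim_\C H^i(\cK(M))$.}

\head{Proof}
We compare both sides with $\cF=\cH^i(FM(M))$.

\medskip\noindent
1) The derived fibers of an admissible module, placed in degree zero, lie in $D^{\leq0}$. So
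Proposition 1 applies to its inverse transform. By (\ref{par}) its tensor product with
$\pi^*E$ has no higher direct images under $p$. By Proposition 2 this holds for all
cohomology modules of $FM(M)$. The spectral sequence for (\ref{par}) degenerates, and
$$ R^iq_*(M\otimes L^{-1})\ \cong\ p_*(\cF\otimes\pi^*E)\ . $$

Points of $A^\natural$ are linear subvarieties. Hence $\cF/\m_\chi\cF$ and $\m_\chi\cF$ are
admissible. By iteration $J\cF$ is admissible for every finite product $J$ of maximal ideals.
So $R^1p_*(J\cF\otimes\pi^*E)=0$, and we get a surjection
$$ p_*(\cF\otimes\pi^*E)\ \longrightarrow\ p_*(\cF/J\cF)^{\oplus h^0(A,L)}\ . $$
By Nakayama's lemma, the left side vanishes only if $\cF=0$. Suppose that $S$ is a point. If
$\cF$ has finite length, the surjection is bijective for suitable $J$. Otherwise the lengths
of the $\cF/J\cF$ are unbounded. In both cases
$$ \dim H^i(A,M\otimes L^{-1})\ =\ h^0(A,L)\cdot\mathrm{length}(\cF)\ . $$

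\noindent
2) Fix $\chi$, and write $\m$ for its maximal ideal, both on $A^\natural$ and in $R$. The
restriction of $\cP$ to $A\times\mathrm{Spec}(\cO/\m^k)$ is a flat bundle on $A$ with local
system $\cR/\m^k\cR$. Since $DR$ commutes with $q_+$, there are isomorphisms, compatible in
$k$,
\begin{equation}\label{comp}
 DR\,\cH^i\bigl(FM(M)\otimes^L\cO/\m^k\bigr)\ \cong\
 \pH^i\bigl(\cK(M)\otimes_R^LR/\m^k\bigr)\ .
\end{equation}
By the Artin--Rees lemma for the central ideal $\m$, the inverse system
$\cH^i(FM(M)\otimes^L\cO/\m^k)$ is pro-isomorphic to $\cF/\m^k\cF$. Thus $\cF=0$ if and only
if the system (\ref{comp}) is pro-zero for every $\chi$.

On the topological side choose a Whitney stratification of $S$ adapted to $\cK(M)$. Let $\mu$
be the sum of the suitably shifted microlocal stalks at one generic conormal vector of each
stratum. On complexes constructible for this stratification, $\mu$ is a $t$-exact
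conservative functor to complexes of $R$-modules with finitely generated cohomology
\cite[\S10.3]{KS}. It commutes with $\otimes^L_RR/\m^k$. So (\ref{comp}) is pro-zero if and
only if $H^i(\mu\cK(M)\otimes^L_RR/\m^k)$ is pro-zero. By Artin--Rees this holds for all
$\chi$ if and only if $H^i(\mu\cK(M))=0$, that is, if and only if $\pH^i(\cK(M))=0$.

If $S$ is a point, the inverse limit of (\ref{comp}) identifies the completions of $\cF$ and
of $H^i(\cK(M))$ at $\chi$. Summing their dimensions over all $\chi$ gives
$\mathrm{length}(\cF)=\dim_\C H^i(\cK(M))$. $\quad\square$

\head{Flag varieties}
For a complex $N$ of $\cD_Y$-modules put $I(N)=p_{1+}p_2^*N$, where $p_1,p_2:\Omega\to Y$ are
the projections and $p_2^*$ is the inverse image of $\cO$-modules. The same formula defines
$I$ on $A\times Y$. Let $L_\lambda$ be the globally generated line bundle of a dominant
weight $\lambda$, and let $\lambda^*=-w_0\lambda$ be the dual dominant weight. We use the
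following results of Beilinson and Bernstein \cite{BB1}, \cite{BB2}. The first two hold for
all quasi-coherent $\cD_Y$-modules.

\medskip
(B1) The functor $N\mapsto H^0(Y,N\otimes L_\lambda)$ is exact and faithful, and the higher
cohomology groups vanish.

(B2) $R\Gamma(Y,I(N)\otimes\omega_Y\otimes L_\lambda^{-1})\cong
R\Gamma(Y,N\otimes L_{\lambda^*})$.

(B3) On holonomic complexes $I_!=p_{1!}p_2^*$ is inverse to $I$.

\medskip\noindent
For (B3) see also \cite{BBM}. It is an identity between kernels on $Y\times Y$, so it remains
true on $A\times Y$.

\head{Proof of the theorem}
The projection $\rho:A\times Y\to Z$ is flat with $R\rho_*\cO=\cO$. So replacing $(Z,X,\cL)$
by $(A\times Y,X',\rho^*\cL)$ does not change the cohomology of the formal completion. We
have $\rho^*\cL=L\boxtimes L_\lambda$, with $L$ ample and $\lambda$ dominant.

Let $M=R\Gamma_{X'}(\cO_{A\times Y})$ be the local cohomology complex. It is regular
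holonomic, and $DR(M)=\iota_*\mathbb D_{X'}[-g-n]$. Put $M'=I_!(M)$. Then
$DR(M')=Rp_{1!}\,p_2^{-1}DR(M)[n]$, and therefore
$$ \cK(M')\ =\ \cK_X[-g]\ . $$
Consider the complex of $\cD_Y$-modules $N=Rq_*(M'\otimes L^{-1})$. By flat base change the
functor $Rq_*(-\otimes L^{-1})$ commutes with $I$. So (B3) gives
$I(N)=Rq_*(M\otimes L^{-1})$. Now (B2) and (B1) give
\begin{align*}
 H^i_{X'}\bigl(A\times Y,\ \omega\otimes\rho^*\cL^{-1}\bigr)
 &\ =\ H^i\bigl(Y,\ I(N)\otimes\omega_Y\otimes L_\lambda^{-1}\bigr)\\
 &\ =\ H^0\bigl(Y,\ \cH^i(N)\otimes L_{\lambda^*}\bigr)\ .
\end{align*}
By (B1) this group vanishes if and only if $\cH^i(N)=0$. By Proposition 3 this means
$\pH^{i-g}(\cK_X)=0$. Formal duality, with $i=g+n-j$, proves 1). If $Y$ is a point,
Proposition 3 shows that the group has dimension $h^0(A,L)\cdot\dim H^{-j}(\cK_X)$. Since
$H^{-j}(\cK_X)=H_j(\widetilde X,\C)$, this proves 2). $\quad\square$

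\head{Complements}
Suppose $X\neq Z$, and put $U=Z\setminus X$. Let $cd(U)$ be the largest degree in which some
coherent sheaf on $U$ has cohomology. Let $Y_j\subseteq Y$ be the constructible set of all
$y$ with $H_j(\C^{g+n},\widetilde X_y;\C)\neq0$.

\stat{Corollary} {\it With the minimum taken over the nonempty $Y_j$,}
$$ cd(U)\ =\ \dim Z-\min_j\,\bigl(j+\mathrm{codim}_Y\,Y_j\bigr)\ . $$

\head{Proof}
Apply the proof of the theorem to the cone of $M\to\cO_{A\times Y}$, which is the derived
direct image of $\cO_{\rho^{-1}U}$. Let $\cK$ be the cone of $\cK_X\to\cK_Z=\C_Y$, and let $e$
be the relative dimension of $\rho$. Since $R\rho_*\omega_{A\times Y}=\omega_Z[-e]$, we find
for every ample $\cL$
$$ H^i(U,\omega_Z\otimes\cL^{-1})=0\quad\Longleftrightarrow\quad\pH^{i+e-g}(\cK)=0\ . $$
The stalks of $\cH^{-j}(\cK)$ are nonzero exactly on $Y_j$. So the highest perverse degree of
$\cK$ is $\max_j(\dim Y_j-j)$. Every coherent sheaf on $U$ is a quotient of a sum of sheaves
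$\omega_Z\otimes\cL^{-1}$ with $\cL$ ample. By descending induction on the degree these
sheaves compute $cd(U)$. Finally $\dim Z=g+n-e$. $\quad\square$

\head{Curves}
Let $A$ be the Jacobian of a smooth projective curve $C$, with theta divisor $\Theta$. Let
$d\geq2$ be smaller than the gonality of $C$, so that $X=W_d$ is the symmetric power
$C^{(d)}$. Each $C^{(m)}$ is an ample divisor in $C^{(m+1)}$, and for large $m$ it is a
projective bundle over $A$. By the Lefschetz theorem, $\widetilde X$ has the homology of an
infinite projective space in degrees below $d$. It is Stein, so it has no homology above $d$.
The Euler characteristic $(-1)^d\binom{2g-2}{d}$ of $X$ is nonzero, so $H_d(\widetilde X,\C)$
has positive rank over $R$. The theorem gives
$$ \dim H^j\bigl(\widehat W_d,\cO(\Theta)\bigr)\ =\
\begin{cases} 1 & \mbox{for even $j$ with } 0\leq j<d,\\
\infty & \mbox{for } j=d,\\ 0 & \mbox{otherwise.}\end{cases} $$

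\head{Question}
The proof compares dimensions through the Fourier transform. For $j=0$ there is a natural
candidate for a direct comparison: weight the terms of a theta series by a bounded locally
constant function on $\widetilde X$. Does a construction of this kind give an explicit
isomorphism $H^0(A,\cL)\otimes H^j(\widetilde X,\C)\cong H^j(\widehat X,\cL)$ whenever the
two sides have finite dimension? This is not proved here.

\begin{thebibliography}{BBM}
\bibitem[BB1]{BB1} A. Beilinson, J. Bernstein, Localisation de $\mathfrak g$-modules,
C. R. Acad. Sci. Paris 292 (1981).
\bibitem[BB2]{BB2} A. Beilinson, J. Bernstein, A generalization of Casselman's submodule
theorem, in: Representation theory of reductive groups, Progr. Math. 40 (1983).
\bibitem[BBM]{BBM} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c, Tilting exercises,
Mosc. Math. J. 4 (2004).
\bibitem[Fa]{Fa} G. Faltings, Formale Geometrie und homogene R\"aume, Invent. Math. 64 (1981).
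\bibitem[Ha]{Ha} R. Hartshorne, Ample subvarieties of algebraic varieties, Lecture Notes in
Math. 156 (1970).
\bibitem[HM]{HM} H. Hironaka, H. Matsumura, Formal functions and formal embeddings,
J. Math. Soc. Japan 20 (1968).
\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, $D$-modules, perverse sheaves, and
representation theory, Progr. Math. 236 (2008).
\bibitem[KS]{KS} M. Kashiwara, P. Schapira, Sheaves on manifolds, Grundlehren 292 (1990).
\bibitem[KW]{KW} T. Kr\"amer, R. Weissauer, Vanishing theorems for constructible sheaves on
abelian varieties, J. Algebraic Geom. 24 (2015).
\bibitem[La]{La} G. Laumon, Transformation de Fourier g\'en\'eralis\'ee,
arXiv:alg-geom/9603004.
\bibitem[Mu]{Mu} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves, Nagoya Math. J. 81 (1981).
\bibitem[Og]{Og} A. Ogus, Local cohomological dimension of algebraic varieties,
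Ann. of Math. 98 (1973).
\bibitem[Ro]{Ro} M. Rothstein, Sheaves with connection on abelian varieties,
Duke Math. J. 84 (1996).
\bibitem[Sc]{Sc} C. Schnell, Holonomic $D$-modules on abelian varieties,
Publ. Math. IH\'ES 121 (2015).
\bibitem[Sp]{Sp} R. Speiser, Cohomological dimension and abelian varieties,
Amer. J. Math. 95 (1973).
\bibitem[Ve]{Ve} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme de Bertini--Sard,
Invent. Math. 36 (1976).
\bibitem[We]{We} R. Weissauer, Tannakian categories attached to abelian varieties,
arXiv preprint (2007).
\end{thebibliography}

\end{document}
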